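\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\kb}{\bar k}
\newcommand{\gw}[1]{\langle #1\rangle}
\newcommand{\NA}{N^{\A^1}}
\newcommand{\mult}{\operatorname{mult}^{\A^1}}
\newcommand{\Wel}{\operatorname{Wel}^{\A^1}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
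\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}

\title{Quadratically enriched curve counting on del Pezzo surfaces via floor diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a tropical correspondence theorem for the quadratically enriched count of rational curves on blow-ups of the plane in at most eight points. This extends the theorem of Jaramillo Puentes, Markwig, Pauli and R\"ohrle from toric del Pezzo surfaces to del Pezzo surfaces of every degree. The blown-up points may have arbitrary residue fields.

The tropical objects are floor diagrams whose edges may turn around and whose floors may carry tails. The multiplicity of a diagram is an explicit product, and it equals the enriched count of the curves degenerating to that diagram. The theorem yields the counts for all rational del Pezzo surfaces of degree at least three in characteristic zero. It also gives a floor diagram formula for Welschinger invariants with conjugate point conditions in degree one.
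\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A del Pezzo surface $S$ contains finitely many rational curves of class $D$ through $n=-K_S\cdot D-1$ general points. Over the complex numbers their number is a Gromov--Witten invariant. Over the reals they must be counted with Welschinger's signs \cite{Wel}. Over a field $k$, Levine \cite{Lev} and Kass--Levine--Solomon--Wickelgren \cite{KLSW1,KLSW2} weight each curve by a quadratic form. For $k$-rational $S$ the result is an element $\NA_{S,D}(\sigma)$ of the Grothendieck--Witt ring $\GW(k)$, where the \'etale algebra $\sigma$ is the product of the residue fields of the points.

Jaramillo Puentes, Markwig, Pauli and R\"ohrle \cite{JMPR} identified $\NA_{S,D}(\sigma)$ with a count of tropical curves, or equivalently of floor diagrams, when $S$ is \emph{toric} and the points have degree at most two. There are five toric del Pezzo surfaces, all of degree at least six. The purpose of this paper is to remove the toric hypothesis.

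\subsection{Results}

\begin{setting}\label{setting}
Let $k$ be a field of characteristic $0$. Let $Z\subset\PP^2_k$ be a reduced finite subscheme of degree at most $8$ whose blow-up $S$ is a del Pezzo surface. Let
\[D=\mu_0L-\sum_\theta\mu_\theta V_\theta\in\operatorname{Pic}S,\]
where $L$ is the class of a line and $V_\theta$ is the exceptional curve over the geometric point $\theta$ of $Z$. Write $n=-K_S\cdot D-1=r+2s$, and let $\sigma=k^r\times\prod_{i=1}^sk[\iota]/(\iota^2-d_i)$ with $d_i\in k^\times$.
\end{setting}

In Section~\ref{sec-diagrams} we define a finite set of floor diagrams of class $D$, on which $\Gal(\kb/k)$ acts. A diagram $\cD$ thus has a field of definition $k(\cD)$. In Section~\ref{sec-mult} we give it a multiplicity $\mult(\cD)\in\GW(k(\cD))$, which is a product of local factors.

\begin{theorem}[Main Theorem]\label{thm-main}
In Setting~\ref{setting}, assume $n\geq2$. Then
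\[\NA_{S,D}(\sigma)=\sum_{\cD}\Tr_{k(\cD)/k}\mult(\cD),\]
where the sum runs over the Galois orbits of floor diagrams of class $D$. The same formula holds over a perfect field of characteristic greater than $3$, for all such $(S,D)$ for which \cite{KLSW1} defines the left hand side.
\end{theorem}

In characteristic $0$ we do not need the restrictions that \cite{KLSW1} imposes in degree at most three, see Proposition~\ref{prop-invariance}. The Main Theorem comes from a statement about individual diagrams.

\begin{theorem}\label{thm-corr}
In Setting~\ref{setting}, assume $n\geq1$, and let $K$ be the field of Puiseux series over $k$. Consider a vertically stretched configuration of blown-up points and point conditions over $K$, as constructed in Section~\ref{sec-degeneration}. Every rational curve $\varphi$ of class $D$ through the points tropicalizes to a floor diagram of class $D$. For every such diagram $\cD$,
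\[\sum_{\varphi}\Tr_{\kappa(\varphi)/K}\Wel(\varphi)=\Tr_{k(\cD)/k}\mult(\cD)\quad\text{in }\GW(K)\cong\GW(k).\]
Here $\varphi$ runs over the Galois orbits of curves which tropicalize to a conjugate of $\cD$, and $\kappa(\varphi)$ and $\Wel(\varphi)$ are the field of definition and the quadratic weight of $\varphi$.
\end{theorem}

Blowing up a general rational point does not change the count of curves in a pulled-back class. Hence the Main Theorem covers all split del Pezzo surfaces, including $\PP^1\times\PP^1$. It also has the following consequence.

\begin{corollary}\label{cor-rational}
In characteristic $0$, Theorem~\ref{thm-main} computes $\NA_{S,D}(\sigma)$ for every $k$-rational del Pezzo surface $S$ of degree at least $3$ and every class $D$ with $n\geq2$.
\end{corollary}

The proof degenerates the plane to the normal cone of a line or a conic $H$, and moves $Z$ towards $H$ faster than all point conditions. The last component of the special fibre is then a conic bundle on which $H$ is a bisection. Its general fibres send an edge of the floor diagram back upwards. Its two fibres tangent to $H$ occur with multiple covers, which we smooth explicitly on a double cover.

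\subsection{A formula for arbitrary $\sigma$}

As in \cite{BRW,JMPR}, points of degree at most two determine the general case. Let $k$ have characteristic $0$ and let $n\geq2$. By Proposition~\ref{prop-invariance}, the class of $\NA_{S,D}(\sigma)$ in the Witt ring is compatible with field extensions, so it is a Witt invariant of \'etale algebras of rank $n$. Put $s=\lfloor n/2\rfloor$ and $\beta_i=\gw2+\gw{2d_i}$. By Serre's theorem \cite[\S29]{GMS}, in the form given in \cite[\S2]{BRW}, the Witt invariants form a free $\W(k)$-module with basis $\beta^{(0)},\dots,\beta^{(s)}$. Here $\beta^{(j)}$ is the invariant whose value on the algebras of Setting~\ref{setting} is the $j$-th elementary symmetric polynomial in the $\beta_i$. Therefore
\[\NA_{S,D}(\sigma)=\sum_{j=0}^sc_j\,\beta^{(j)}(\sigma)\quad\text{in }\W(k)\]
for every $\sigma$, where $c_j$ is the coefficient of $\beta_1\cdots\beta_j$ in the floor diagram count with indeterminates $d_1,\dots,d_s$. Together with the rank, this determines the element of $\GW(k)$.

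\subsection{Possible generalizations}

One would like to have Theorem~\ref{thm-corr} for any number of blown-up points. This would include point conditions of any degree, since these are blown-up points with $\mu_\theta=1$. We do not prove it. Our dimension count needs the relative anticanonical class to be nef on the special fibre, and in our degeneration this fails beyond eight points. We also do not treat surfaces which are not $k$-rational. In positive characteristic we obtain only the total count, and for $n=1$ we prove only Theorem~\ref{thm-corr}.

\subsection{Earlier work}

The correspondence theorems for complex and real curves on toric surfaces are due to Mikhalkin \cite{Mik} and, for conjugate points, to Shustin \cite{Shu}. Their quadratic enrichments are \cite{JP} and \cite{JMPR}. Using the latter and the quadratic Abramovich--Bertram formula \cite{BW}, Brugall\'e--Rau--Wickelgren \cite{BRW} determined the counts for rational del Pezzo surfaces of degree at least six. An unpublished computation for rational cubic surfaces with $\sigma=k^n$ is reported in \cite{BW}.

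Floor diagrams were introduced in \cite{BM}. The closest predecessor of our construction is Brugall\'e's work on floor diagrams relative to a conic \cite{Bru}, from which we take the chain of ruled surfaces with at most two points in each. He enumerates complex and real curves for points blown up on the conic, and passes to del Pezzo surfaces by further degenerations. In degree one he reduces to a problem solved by a recursion of Shoval--Shustin \cite{SS}. Multiple covers of the two tangent fibres already appear in \cite{SS}, and over the reals in \cite{IKS1}. The complex and real invariants of blow-ups can also be computed by other methods \cite{GP,Par,HS}. Our factors for edges are those found in \cite{JMPR}.

The invariance statement in Section~\ref{sec-invariance} is an auxiliary result. Its proof follows \cite{Lev,KLSW2} for moving the point conditions and \cite{AB,Vak,IKS2} for moving the surface.

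\section{Preliminaries}

\subsection{The Grothendieck--Witt ring}

Write $h=\gw1+\gw{-1}$. An element of $\GW(F)$ is determined by its rank and its class in $\W(F)=\GW(F)/\mathbb Zh$. For an integer $m\geq1$ and $d\in F^\times$ put
\[[m]=\lceil \tfrac m2\rceil\gw1+\lfloor \tfrac m2\rfloor\gw{-1},\qquad
[m,d]=(m\bmod2)\gw1+\lfloor \tfrac m2\rfloor\big(\gw2+\gw{-2d}\big)+\tbinom m2h .\]
These elements have ranks $m$ and $m^2$.

A finite Galois set with a square class at each closed point gives a quadratic form, namely the sum of the traces of these classes. Products of sets give products of forms. Suppose that a set over $F(\sqrt d)$ gives the form $Q$. Its product with the conjugate set is defined over $F$ and gives the \emph{norm} of $Q$, that is, the descent of $Q\otimes\overline Q$ to $F$.

\begin{lemma}\label{lem-traces}
Let $F$ have characteristic $0$.
\begin{enumerate}
\item Let $E=F[z]/(z^w-c)$ with $c\in F^\times$. Then $\Tr_{E/F}\gw1=\gw w+\frac{w-1}2h$ for odd $w$, and $\Tr_{E/F}\gw z=\frac w2h$ for even $w$.
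\item Let $w$ be odd and let $c\in F'=F[\iota]/(\iota^2-d)$ have norm $1$. Let $E\subset F'[z]/(z^w-c)$ be the algebra fixed by $\iota\mapsto-\iota$, $z\mapsto z^{-1}$. Then $\big(\gw w+\frac{w-1}2h\big)\Tr_{E/F}\gw1=[w,d]$.
\item The norm of $[m]$ from $F(\sqrt d)$ to $F$ is $[m,d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace of $z^i$ vanishes unless $w$ divides $i$, which gives (1). In (2), $E$ is the orthogonal sum of $F$ and the planes $\{bz^i+\bar bz^{-i}\}$ for $1\leq i\leq\frac{w-1}2$. On each plane the form is $2wb\bar b$, and the claim follows. For $a_i\in F^\times$, the symmetric and antisymmetric tensors show that the norm of $\sum_{i=1}^m\gw{a_i}$ is $m\gw1+(\gw2+\gw{2d})\sum_{i<j}\gw{a_ia_j}$. For $[m]$ the last sum equals $-\lfloor m/2\rfloor$ in $\W(F)$. Now (3) follows from $2\gw1=2\gw2$.
\end{proof}

\subsection{Quadratic weights}

Let $\varphi$ be an immersion of $\PP^1$ into a smooth surface, birational onto its image, whose isomorphism class is defined over $F$. A \emph{double point} is an unordered pair $\{a,b\}$ of distinct geometric points with $\varphi(a)=\varphi(b)$. We count it with the intersection multiplicity of the two branches. Choose an order on every such pair. To a Galois automorphism assign $(-1)^j$, where $j$ is the number of pairs whose order it does not carry to the chosen order of the image pair. This is a character, independent of the choices. If it is the character of $\sqrt c$, we put $\Wel(\varphi)=\gw c$. For a nodal curve this is the product of the masses of the nodes, as in \cite{Lev,KLSW1}.

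\begin{lemma}\label{lem-special}
Consider a family of stable maps over a henselian discrete valuation ring of residue characteristic not $2$, whose generic member $\varphi$ is as above. If the special member is an unramified morphism, then $\Wel(\varphi)$ is the class of a unit. If the special member is also a birational immersion of $\PP^1$, this unit reduces to its quadratic weight.
\end{lemma}

\begin{proof}
The diagonal of an unramified morphism is open and closed, so the two points of a pair have different specializations. Order the pairs according to a total order on the special fibre. Inertia preserves these orders. In the second case the scheme of double points is finite and flat, so multiplicities add under specialization and the two characters agree.
\end{proof}

\subsection{The $\GW(k)$-valued count}\label{sec-invariance}

The following estimate is standard, compare \cite[\S2]{CH}.

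\begin{lemma}\label{lem-dim}
Let $X$ be a smooth projective surface in characteristic $0$ and $B\subset X$ a smooth divisor, possibly empty. Consider an irreducible family of integral rational curves $C\not\subset B$ which meet $B$ inside a fixed finite set. Put $\delta=-(K_X+B)\cdot C$. Suppose that the differential of the normalization of the general member has $c$ zeros outside $B$, counted with multiplicity. Then the family has dimension at most $\max(0,\delta-1-c)$.

If $B=\emptyset$ and the dimension is $\delta-1\geq1$, the general member is immersed and transverse to any given reduced curve.
\end{lemma}

\begin{proof}
The tangent space at a general member injects into the sections of the logarithmic normal sheaf modulo torsion which vanish over $B$. These are the sections of a line bundle of degree $\delta-2-c$. In the last case $c=0$ and the tangent space generates the normal bundle. So the universal map is smooth along the general member, and generic smoothness gives transversality.
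\end{proof}

Call a configuration of distinct blown-up points and $n$ point conditions \emph{regular} if the blow-up is a del Pezzo surface and every pointed genus $0$ stable map of class $D$ through the points is a birational immersion of $\PP^1$. This is an open condition. The normal bundle of such a map is $\cO(n-1)$, so the evaluation map is \'etale there. The \emph{count} of a regular configuration is $\sum\Tr\Wel(\varphi)$, summed over the Galois orbits of these maps.

For $n\geq1$, general points on any del Pezzo blow-up give a regular configuration. Indeed, suppose that the image of a stable map has components of anticanonical degrees $\delta_i$ with multiplicities $m_i$. Then $\sum m_i\delta_i=n+1$, while Lemma~\ref{lem-dim} gives $\sum(\delta_i-1)\geq n$. So there is one component, it has multiplicity one, and it is immersed.

\begin{proposition}\label{prop-invariance}
Let $k$ have characteristic $0$. Fix the \'etale algebra $A$ of $Z$, the class $D$ with $n\geq2$, and any \'etale algebra $\sigma$ of rank $n$. There is an element $\NA_{S,D}(\sigma)\in\GW(k)$ whose image over any extension $F/k$ is the count of every regular configuration with algebras $A\otimes F$ and $\sigma\otimes F$.
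\end{proposition}

By the enumerative description in \cite{KLSW1}, this is the invariant defined there whenever the latter exists.

\begin{proof}
Configurations in an affine chart form the affine space $\Res_{A/k}\A^2\times\Res_{\sigma/k}\A^2$. We show that the count at its generic point is unramified along every prime divisor. It is then constant by Milnor's exact sequence \cite[Ch.~IX]{Lam}, applied to one variable at a time. Specializing one coordinate at a time with Lemma~\ref{lem-special} gives the claim.

Let $\varphi_0$ be a stable map over the generic point of a divisor which is a limit of the curves being counted. The points are still distinct there. Suppose that $\varphi_0$ is unramified and that its normal bundle, twisted down by the marked points, has no cohomology. Then the evaluation map is \'etale at $\varphi_0$, and the contribution is unramified by Lemma~\ref{lem-special}. We call such $\varphi_0$ \emph{harmless}. Birational immersions of $\PP^1$ are harmless.

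\textbf{Case 1:} the divisor dominates $\Res_{A/k}\A^2$. Then the surface is general and $\sum(\delta_i-1)\geq n-1$, that is, $\sum((m_i-1)\delta_i+1)\leq2$. As $n\geq2$, all $m_i$ equal $1$ and there are at most two components.

If there are two, each is general in a family of dimension $\delta_i-1$, and one of them has $\delta_i\geq2$. A component with $\delta_i=1$ is a $(-1)$-curve or a singular member of a general pencil of cubics. So both components are immersed, and they meet transversally by Lemma~\ref{lem-dim}. The marked points are general on them, and the $i$-th component carries at most $\delta_i$ of them. Hence the twisted normal bundle has degrees $0$ and $-1$, and $\varphi_0$ is harmless.

If there is one component and it is not immersed, then $c=1$ by Lemma~\ref{lem-dim}, and the cusp is not marked. The normal sheaf has no $H^1$, so the moduli space is smooth at $\varphi_0$. Its local ring $\cO'$ there is a discrete valuation ring. After completion and an unramified extension, the universal map near the cusp is $z\mapsto(z^2+a,g(z))$. Put $b=g'(0)$.

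The double points near the cusp are the pairs $\pm z$ on which $(g(z)-g(-z))/2z$ vanishes. This is a series in $z^2$ with constant term $b$ and nonzero reduction. By Weierstrass preparation, the product of its roots $z^2$ is $b$ times a unit. The other double points contribute a unit, as in Lemma~\ref{lem-special}. So the quadratic weight is $b$ times a unit.

The normal sheaf of the family is $(z,b)\otimes\cL$, where $\cL$ is a line bundle of degree $n-1$. Evaluation at the $n$ marked points is an isomorphism on $H^0(\cL)$, and the sections of the normal sheaf form the kernel of the surjection $H^0(\cL)\to\cO'/b$. So the Jacobian of the evaluation map is also $b$ times a unit, and $b$ generates the different. The trace form scaled by a generator of the inverse different is unimodular. Thus the contribution is unramified.

\textbf{Case 2:} the divisor is pulled back from $\Res_{A/k}\A^2$. Then the point conditions are general. If the surface is del Pezzo, the configuration is regular. Otherwise its only integral curve of nonpositive anticanonical degree is a $(-2)$-curve $E$, see \cite{IKS2}. By Lemma~\ref{lem-dim}, $\varphi_0$ consists of an immersed curve $C$ transverse to $E$ and of unmarked trees mapping onto $E$.

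Let one such tree be attached at $p\in C$ and have degree $j\geq1$ over $E$. After base change, choose a line bundle $\cL$ on the family with $\cL\cdot E=-1$. We have $H^1(E,\cL(-mE))=0$ for all $m\geq0$. So on the formal neighbourhood of $E$ in the family, $\cL$ has a section which vanishes on $E$ and has order one on $C$ at $p$. On the disc of points of the generic curve which specialize to the tree, this section has $1-j$ zeros. Hence $j=1$, and the tree is a copy of $E$. The twisted normal bundle has degree $-1$ on each such copy, and its degree on $C$ is one less than the number of copies. So $\varphi_0$ is harmless.
\end{proof}

\section{Floor diagrams with double point conditions}\label{sec-diagrams}

We work in Setting~\ref{setting} with $n\geq1$, and put $G=\Gal(\kb/k)$. Fix $\epsilon\in\{1,2\}$ with $\deg Z\leq\epsilon^2+4$. It will be the degree of the curve $H$, and the theorems hold for either admissible choice. After adding general rational points with $\mu_\theta=0$, we may assume $\deg Z=\epsilon^2+4$.

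Let $\Theta$ be the $G$-set of geometric points of $Z$, and let $-\Theta$ be a second copy of it. Let $\cP$ be the $G$-set of the $n$ geometric points of $\sigma$, which we call \emph{marks}. Number the $q=r+s$ factors of $\sigma$ in any order. The \emph{level} of a mark is the number of its factor. Levels are counted downwards.

\begin{definition}\label{def-diagram}
A \emph{floor diagram} is a finite tree with the following data, taken up to isomorphism.
\begin{enumerate}
\item Each vertex has a level in $\{0,\dots,q+1\}$. Vertices of level $0$ are \emph{roofs}, and they are allowed only if $\epsilon=2$. Vertices of level $q+1$ are \emph{bases}. The others are \emph{floors}.
\item Each edge $e$ has a weight $w_e\geq1$ and is \emph{straight} or \emph{bent}. A straight edge joins vertices of different levels and consists of one \emph{strand} between them. It is outgoing at the upper vertex and incoming at the lower one. A bent edge joins two vertices which are not bases and is outgoing at both. It consists of two strands, one from each endpoint down to level $q+1$.
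\item Each vertex $v$ has a set of \emph{labels} $I_v\subset\Theta\sqcup-\Theta$, with $I_v\subset-\Theta$ for a base. Each floor has two \emph{tails} of sizes $m_v^0,m_v^\infty\geq0$.
\item Let $\mathrm{in}(v)$ and $\mathrm{out}(v)$ be the total incoming and outgoing weights. Then
\begin{align*}
\mathrm{out}(v)+|I_v|&=2&&\text{for a roof,}\\
\mathrm{out}(v)-\mathrm{in}(v)+|I_v|+2m^0_v+2m_v^\infty&=\epsilon^2&&\text{for a floor,}\\
\mathrm{in}(v)+|I_v|&=2g_v+1&&\text{for a base, with an integer }g_v\geq0.
\end{align*}
\item Each mark is placed on a floor of its level, or on a strand whose two ends lie strictly above and below its level. Every floor receives at least one mark and every edge at most one. There exists a bijection from the unmarked edges to the floors with two marks which sends each edge to one of its endpoints.
\end{enumerate}
Put
\[\chi=\sum_{e\text{ bent}}w_e+\sum_{v\text{ roof or floor}}|I_v\cap-\Theta|+\sum_{v\text{ floor}}(m_v^0+m_v^\infty)+\sum_{v\text{ base}}g_v.\]
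The diagram has \emph{class} $D$ if
\begin{equation}\label{eq-class}
\mu_0=\#\text{roofs}+\epsilon(\#\text{floors}+\chi),\qquad \mu_\theta=\chi+\#\{v:\theta\in I_v\}-\#\{v:-\theta\in I_v\}.
\end{equation}
\end{definition}

The bijection in (5) is unique, because two different ones would produce a cycle. We say that it \emph{matches} an edge with a floor. Note that $\#\text{edges}+\#\text{floors}=n$.

\begin{example}
Take $\epsilon=2$, $D=3L$ and $\sigma=k^8$. A diagram has one roof, one floor and six bases, and no labels. Either the roof is joined to the floor by an edge of weight two, and there is one marking. Or it is joined to the floor and to a base, and there are eight markings. The multiplicities below give the total $2h+8\gw1$.
\end{example}

\section{The quadratically enriched multiplicity of a floor diagram}\label{sec-mult}

The group $G$ acts on diagrams through the marks and labels. Let $k(\cD)$ be the fixed field of the stabilizer of $\cD$.

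Floors and marked edges are determined by their marks, and unmarked edges by their matched floors. Every edge has a distinguished \emph{first} endpoint. For a straight edge we take the upper one. For a bent edge we take the one whose strand is marked, or else the matched floor. Consequently $\cD$ has no automorphisms, and its stabilizer acts on the tree with orbits of at most two elements. We call the two members of an orbit of size two \emph{twins}. They are defined over $k(\cD)(\sqrt d)$, where $d$ is one of the $d_i$. Floors with two marks and unmarked edges are never twins.

\begin{definition}\label{def-mult}
The multiplicity $\mult(\cD)\in\GW(k(\cD))$ is the product of the following factors.
\begin{itemize}
\item A fixed marked edge of weight $w$ gives $[w^2]$. A pair of twin edges gives $[w^2,d]$.
\item An unmarked edge of weight $w$ gives $[w,d_i]$ if $w$ is odd and $[w^2]$ if $w$ is even. Here $d_i$ belongs to the two marks on the matched floor.
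\item A tail of size $m$ on a fixed floor gives $[m+1]$. A pair of corresponding tails on twin floors gives $[m+1,d]$.
\item A pair of twin vertices $v,v'$ gives $\gw d^{\nu}$, where
\[\nu=|I_v\cap I_{v'}|+\begin{cases}1&\text{for roofs,}\\ \epsilon&\text{for floors,}\\0&\text{for bases.}\end{cases}\]
\end{itemize}
\end{definition}

\section{Compatibility with existing curve counts}

\subsection{The toric count}
Let $\epsilon=1$ and $\mu_\theta=0$ for all five $\theta$. The number of labels from $-\Theta$ is at most $2\chi$, so summing \eqref{eq-class} over $\theta$ shows that $\chi=0$ and that there are no labels. All edges are straight, all floors have divergence one, and the bases are leaves on edges of weight one. These are the floor diagrams for $\PP^2$ of \cite{JMPR}, with the two points of each pair distinguished. The factor $[w^2,d]$ is their twin edge multiplicity. Their factors $\beta_i$ and their sums attached to twin trees arise here from the trace and from the factors $\gw d^\nu$.

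\subsection{The complex and real counts}
The signature of $[m]$ is $m\bmod2$, and that of $[m,-1]$ is $m$. Taking ranks and signatures in Theorem~\ref{thm-main} gives the following formulas, valid in every degree.

\begin{corollary}
Let $n\geq2$. The Gromov--Witten invariant of $(S,D)$ is the sum of $\prod_ew_e^2\prod_{\mathrm{tails}}(m+1)$ over all diagrams of class $D$.

For $k=\RR$ and all $d_i=-1$, the Welschinger invariant with $s$ conjugate pairs is a sum over the conjugation-invariant diagrams whose fixed edges have odd weight and whose fixed tails have even size. Such a diagram contributes
\[(-1)^{\sum\nu}\prod_{e\text{ unmarked}}w_e\prod_{\text{pairs of twin edges}}w_e^2\prod_{\text{pairs of twin tails}}(m+1).\]
\end{corollary}

\section{The degeneration and its local pieces}\label{sec-degeneration}

\subsection{Vertically stretched configurations}

Let $K=\bigcup_Mk((t^{1/M}))$. Its absolute Galois group is $G$, acting on coefficients. Let $H\subset\PP^2$ be a smooth curve of degree $\epsilon$, identified with $\PP^1$ by a coordinate $x$. Using a general primitive element of the algebra of $Z$, identify $\Theta$ with a $G$-stable subset of $\kb^\times$ which is disjoint from its negative $-\Theta$. We call the points of $\Theta\cup-\Theta\cup\{0,\infty\}\subset H$ \emph{special}.

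Embed $H$ in $\PP^1\times\PP^1$ as the curve $u=x^2$, and let $Y$ be the blow-up along $\Theta\subset H$. Then $u$ makes $Y$ a conic bundle, and $-(K_Y+H)$ is the class of a fibre. There are three kinds of fibres.
\begin{itemize}
\item A \emph{chord} meets $H$ at two non-special points $\pm a$.
\item Two fibres are tangent to $H$, at $0$ and at $\infty$.
\item The fibre over $\theta^2$ is $E_\theta\cup E_{-\theta}$, where $E_a$ is a $(-1)$-curve meeting $H$ transversally at $a$. The curve $E_\theta$ is the exceptional one.
\end{itemize}
The strict transforms of the curves $x=\theta$ are $(-1)$-curves disjoint from $H$. We have $H^2=-\epsilon^2$ on $Y$. So contracting them gives the projective completion $\mathbb F$ of the normal bundle of $H\subset\PP^2$, with $H$ as the section at infinity. Let $Z_0\subset\mathbb F$ be their image.

Blow up $\PP^2_{k[[t]]}$ successively $q+1$ times, each time along the curve where the strict transform of $H$ meets the special fibre. The special fibre becomes a chain consisting of $\PP^2$ and $q+1$ copies of $\mathbb F$. If $y$ is a local equation of $H$, then $y/t^i$ is a fibre coordinate on the $i$-th copy. Place $Z_0$ in the last copy, lift it to a subscheme \'etale over $k[[t]]$, and blow this up. We obtain a family $\cX$ with special fibre
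\[X_0\cup X_1\cup\dots\cup X_q\cup X_{q+1},\qquad X_0=\PP^2,\quad X_i=\mathbb F\ \ (1\leq i\leq q),\quad X_{q+1}=Y.\]
The exceptional curve $V_\theta$ specializes to the strict transform of $x=\theta$.

For $1\leq i\leq q$ choose a general point of $X_i$ with values in the $i$-th factor of $\sigma$, and lift it over $k[[t]]$. The possible lifts of $Z_0$ and of these points are Zariski dense among all configurations. We choose them so that the configuration over $K$ is regular, and we call it \emph{vertically stretched}.

\subsection{Coordinates near the fibres of the conic bundle}

Put $\tau=t^{q+1}$. Contracting $X_1,\dots,X_q$ onto $H$ gives a model $\cX^\flat$ with special fibre $\PP^2\cup Y$ and local equation $yy'=\tau$ along $H$. The \emph{tube} of a subset of its special fibre is the set of points of the generic fibre which specialize to that subset.

\begin{lemma}\label{lem-tubes}
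Let $F$ be a component of a fibre of $u$. Over the field of definition of $F$, its tube has coordinates of the following form.
\begin{enumerate}
\item If $F$ is a smooth fibre $u=c$, then $x$ and $u$ lift so that the tube is
\[\{(x,u)\in\PP^1\times\A^1:\ |u-c|<1,\ |u-x^2|>|\tau|\}.\]
We put $y=\tau/(u-x^2)$. For $c=\infty$, replace $(x,u)$ by $(1/x,1/u)$.
\item If $F=E_a$, the tube is $\{(\xi,y,z):\ |\xi|,|y|,|z|<1,\ yz=\tau\xi\}$, and $\xi$ restricts to a coordinate of $H$ at $a$.
\end{enumerate}
In the completed local rings at $F\cap H$, the function $y$ is a unit times the local equation of $H$ used above.
\end{lemma}

\begin{proof}
The listed sets are the tubes of $F$ in two standard models. The first is the blow-up of $\PP^1\times\A^1$ over $k[[t]]$ along $(u-x^2,\tau)$. The second is obtained from $\A^2$ by blowing up $(y,\tau)$ and then the section $\xi=y=0$. We show that the completion of $\cX^\flat$ along $F$ is isomorphic to that of the standard model.

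Both are log smooth. In both, the special fibre is the completion of $Y$ along $F$ with a formal bidisc attached at each point of $F\cap H$. Rescaling $y$ on the bidiscs identifies the log structures. By \cite[3.14]{Kato}, log smooth liftings are unique if $H^1$ of the logarithmic tangent sheaf vanishes. Since the bidiscs are affine, it suffices to prove $R^1u_*T_Y(-\log H)=0$. There is an exact sequence
\[0\to\omega_{Y/\PP^1}^{-1}(-H)\to T_Y(-\log H)\to\mathcal J\otimes u^*T_{\PP^1}\to0,\]
where $\mathcal J$ is the ideal of the two points of tangency and of the nodes of the singular fibres. The first sheaf has degree zero on every component of every fibre. The ideal $\mathcal J$ defines at most one reduced point in each fibre. So $R^1u_*$ vanishes on both outer terms.
\end{proof}

\subsection{Limit curves}

A \emph{realization} of a diagram $\cD$ consists of the following data. Every strand has a non-special position in $H$. The two strands of a bent edge have opposite positions, and positions of different edges are neither equal nor opposite. Every vertex $v$ has a curve $C_v$ in the surface of its level. Writing $a_e$ for the position of the strand of $e$ at $v$, these curves are as follows.
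\begin{itemize}
\item For a roof, $C_v$ is the line which cuts out $\sum w_e(a_e)+\sum_{a\in I_v}(a)$ on $H$.
\item For a floor, $C_v$ is the graph of a rational section of the normal bundle with divisor
\[\sum_{e\text{ outgoing}}w_e(a_e)-\sum_{e\text{ incoming}}w_e(a_e)+\sum_{a\in I_v}(a)+2m_v^0(0)+2m_v^\infty(\infty).\]
\item For a base, $C_v$ is the strict transform of the curve $p_0(u)+xp_1(u)=0$, where
\[p_0(x^2)+xp_1(x^2)=\prod_e(x-a_e)^{w_e}\prod_{-\theta\in I_v}(x-\theta).\]
No two roots are opposite, so $p_0$ and $p_1$ are coprime. Thus $C_v$ is a section of $u$, on which $x$ has degree $g_v$.
\end{itemize}
Finally, every mark is a point of its level outside the double curves. It lies on its floor, or on the fibre over the position of its strand.

All $C_v$ are smooth. We call the points of $C_v$ on the double curves its \emph{ends}, and write $C_v^\circ$ for their complement. The positions determine roofs and bases uniquely, and floors up to a scalar. Hence the realizations form a smooth irreducible variety $B_\cD$ of dimension $\#\text{edges}+\#\text{floors}+n=2n$. The marks define a map $\ev_\cD$ to the $2n$-dimensional space of configurations in the prescribed levels.

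Our points are general. Therefore $\ev_\cD$ is \'etale at the realizations through them, and these avoid any given proper closed subset of $B_\cD$. In particular, two floors of the same level with the same contact order at a special point have different leading coefficients there.

\begin{lemma}\label{lem-tower}
The algebra of realizations of $\cD$ through the points is a tower over $k(\cD)$, with one step of degree $w_e$ for each unmarked edge $e$. For odd $w_e$ this step is as in Lemma~\ref{lem-traces}(2), with $d=d_i$ given by the matched floor.
\end{lemma}

\begin{proof}
A mark determines the position of its edge. Let $e$ be unmarked, with position $a$ at its matched floor, and let $P,P'$ be the marks of this floor. Dividing the two incidence conditions gives
\[z^{w_e}=c,\qquad z=\frac{x(P)-a}{x(P')-a}.\]
Here $c$ is $(y(P)/y(P'))^{\pm1}$ times a function of $x(P)$, $x(P')$ and the other ends of the floor. Exchanging $P$ and $P'$ inverts $z$ and $c$. Since $\cD$ is a tree, these equations can be solved one after the other. One mark on each floor then determines its scalar.
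\end{proof}

Let $\varphi$ be a curve of class $D$ through the configuration. By \cite{Li}, after a base change and after inserting more copies of $\mathbb F$ into the chain, it has a stable limit with the following properties. No component maps into a double curve. Every point over a double curve is a node, whose branches map to the two adjacent surfaces with equal contact orders.

\begin{proposition}\label{prop-limit}
The limit of $\varphi$ determines a floor diagram of class $D$ and a realization of it through the points. The limit is the union of the curves $C_v$ and of the following parts.
\begin{enumerate}
\item For an edge $e$, a chain of cyclic covers of degree $w_e$ of the fibres over its strands, which passes through a chord if $e$ is bent. The chain may reduce to a node.
\item For a label $a$ of a roof or floor, a tree over the fibres at $a$ and over $E_a$, of degree one over $E_a$.
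\item For a tail of size $m>0$, a tree over the fibres at $0$ or $\infty$ and over the tangent fibre, of degree $m$ over the latter.
\end{enumerate}
\end{proposition}

We say that $\varphi$ \emph{tropicalizes} to this diagram.

\begin{proof}
For a component mapping to a surface $X$ of the chain, let $\delta$ be its degree against $-(K_X+\partial X)$, where $\partial X$ is the union of the double curves in $X$. On $\PP^2$ this is $3-\epsilon$ times the degree. On $\mathbb F$ it is twice the degree over $H$, and on $Y$ it is the degree of $u$. So $\delta\geq0$, and adjunction gives $\sum\delta=n+1$.

Call a component \emph{main} if $\delta>0$, and let $b$ be the number of main components. A \emph{shaft} is a node joining two main components, or a connected component of the union of the other components. Its \emph{valence} is the number of main components attached to it. Since the curve is a tree,
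\begin{equation}\label{eq-tree}
\sum_{\text{shafts}}(\text{valence}-1)=b-1 .
\end{equation}

A shaft which misses the double curves is contracted. It has valence at least two by stability, and we count a mark on it as lying on an adjacent main component. Any other shaft lies over a set $\{\pm a\}\subset H$. It is attached to the lower boundary of some main component, as one sees by following fibres upwards. If $a$ is special, the shaft carries no mark. If $a$ is not special, we call the shaft \emph{moving}. Each non-contracted component of a moving shaft has at least two points over the double curves. So the valence is at least two, and in case of equality the shaft is a chain as in (1).

We now count parameters. Only finitely many types of images occur in the class $D$. Let $b'$ be the number of moving shafts, so that $b'\leq b-1$ by \eqref{eq-tree}. Let the main component $v$ carry $n_v$ marks, and let $\delta_v'\leq\delta_v$ be the degree of its reduced image. Once the $b'$ positions are fixed, this image moves in dimension at most $\delta'_v-1$ by Lemma~\ref{lem-dim}. Each mark has one further parameter. The marks must fill a space of dimension $2n$, so
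\[n\leq b'+\sum_v\min(n_v,\delta'_v-1)\leq(b-1)+\sum_v(\delta_v-1)=n.\]
Thus $b'=b-1$ and $\delta'_v=\delta_v\leq n_v+1$. By \eqref{eq-tree}, moving shafts have valence two. All other shafts have valence one and lie over special points.

We have $n_v\leq2$, and $n_v=0$ outside $X_1,\dots,X_q$. So each main component is a line with $\epsilon=2$, or a section of some $X_i$ carrying a mark, or a section of $u$. These are the roofs, floors and bases, and the moving shafts are the edges.

Consider a shaft of valence one, attached with contact order $w$. Its total contact order with every lower double curve is also $w$. Over $0$ or $\infty$ it covers the tangent fibre with degree $w/2$, so $w$ is even. A roof with a shaft of valence one and $w=2$ would be the only main component, contradicting $n\geq1$. So only floors have tails, and $w=1$ for a roof. Suppose that the shaft is attached to a floor over $a\in\pm\Theta$. The points specializing to it form an open disc which maps to the tube of $E_a$. On this disc $y$ has $w$ zeros and $\xi$ has one. The equation $yz=\tau\xi$ forces $w=1$.

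It follows that the main components are the curves $C_v$ of a realization and satisfy Definition~\ref{def-diagram}(4). The equality $\sum\delta=n+1$ now reads $\#\text{edges}+\#\text{floors}=n$. An edge has at most one mark, because $x(P)\neq\pm x(P')$ for distinct marks. So there are as many unmarked edges as floors with two marks. For such a floor, the ratio $y(P)/y(P')$ depends only on $x(P)$, $x(P')$ and the positions of its edges. These ratios take general values. Hence their Jacobian with respect to the positions of the unmarked edges is nonzero, and a nonzero term of the determinant gives the matching.

Finally, $\chi$ is the total degree of $x$ on the part of the limit in $Y$. The class $L$ has degree $1$ on roofs and $\epsilon$ on floors, and on $Y$ it is $\epsilon$ times the class of $\{x=\text{const}\}$. On $Y$ we also have $V_\theta=\{x=\text{const}\}-E_\theta$. Intersecting with the limit gives \eqref{eq-class}.
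\end{proof}

\section{Contributions from edges and tails}

Fix a realization through the points, and let $F_0$ be its field of definition. We choose the coordinates of Lemma~\ref{lem-tubes} for one member of each Galois orbit of edges, labels and tails, over its field of definition, and take the conjugate coordinates for the others. The symbol $\approx$ means equality of leading terms. The letters $f,f_1,f_2$ denote power series with integral coefficients and no constant term. Their linear coefficients reduce to $\alpha,\alpha_1,\alpha_2\in\kb$.

\subsection{Local parametrizations}

Let $\varphi$ have the given realization as its limit. The points specializing to the part belonging to an edge form an open annulus. For a label of a roof or floor, and for a tail of positive size, they form an open disc.

\textbf{Edges.} Let $e$ have weight $w$, first endpoint of level $i$, and position $a$ there. If $e$ is straight, let $\rho$ lift a coordinate of $H$ at $a$, put $\eta=y$, and let $i'$ be the level of the second endpoint. If $e$ is bent, take the square root of $u$ near $a$ and put
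\[\rho=\sqrt u-a,\qquad\eta=\tau\,\frac{x+\sqrt u}{x-\sqrt u}.\]
In this case let $i'$ be $2(q+1)$ minus the level of the second endpoint. Then $\eta/y$ is a unit near $x=a$, and $\tau^2/(\eta y)$ is a unit near $x=-a$.

In both cases $(\rho,\eta)$ are coordinates on a tube containing the image of the annulus. The functions $\eta/t^i$ and $t^{i'}/\eta$ restrict to equations of the double curves at the two ends. On the annulus $\eta$ is a unit of degree $w$. So there is a coordinate $\lambda_1$ with
\begin{equation}\label{eq-edge}
\eta=t^i\lambda_1^w,\qquad\rho=\rho_0+f_1(\lambda_1)+f_2(\lambda_2),\qquad\lambda_1\lambda_2=t^\ell,\quad \ell=(i'-i)/w,
\end{equation}
where $|\rho_0|<1$. It is unique up to a $w$-th root of unity. If $e$ carries a mark $P$, we rescale $\eta$ by a unit so that $\eta(P)$ is a power of $t$. We then fix $\lambda_1$ by requiring it to be a power of $t$ at the mark.

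\textbf{Labels.} For a label of a vertex of level $i\leq q$, the function $y/t^i$ is a coordinate on the disc. So
\begin{equation}\label{eq-label}
y=t^i\lambda,\qquad\xi=f(\lambda),\qquad z=\tau t^{-i}f(\lambda)/\lambda .
\end{equation}

\textbf{Tails.} These become edges on a double cover.

\begin{lemma}\label{lem-tail}
Consider a tail of size $m>0$ on a floor of level $i$. Put $j=m+1$ and $\ell=(q+1-i)/j$. The disc is the quotient of the annulus $\lambda_1\lambda_2=t^\ell$ by the exchange of $\lambda_1$ and $\lambda_2$, and $\varphi$ is given by
\begin{equation}\label{eq-tail}
u=\rho^2,\qquad x=\rho\,\frac{\lambda_1^j+\lambda_2^j}{\lambda_1^j-\lambda_2^j},\qquad\rho=f(\lambda_1)-f(\lambda_2),\qquad\alpha\neq0 .
\end{equation}
The coordinate $\lambda_1$ is unique up to sign. Conversely, every such formula maps the disc into the tube of the tangent fibre.
\end{lemma}

\begin{proof}
Near the boundary of the disc, $u=x^2+\tau/y\approx x^2$. So $u$ has two zeros. Put $\rho=\sqrt u$ and $\eta=(x+\rho)/(x-\rho)$. Since $u\neq x^2$ on the tube, $\eta$ is a unit. At the boundary where $\rho\approx x$, the function
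\begin{equation}\label{eq-eta}
t^{j\ell}\eta=-(x+\rho)^2y/t^i
\end{equation}
has degree $2j$, and its absolute value tends to $1$. If $u$ had a double zero, $\eta$ would be a unit of nonzero degree on the disc, which is impossible.

So $\rho$ defines an annulus, branched over two points at which $\eta=1$. Choose $\lambda_1$ with $\lambda_1^{2j}=t^{j\ell}\eta$ and with $\lambda_1=t^{\ell/2}$ at one branch point. The deck transformation inverts $\eta$, so it sends $\lambda_1$ to $\lambda_2$. It also negates $\rho$, which gives \eqref{eq-tail}. The other branch point gives the coordinate $-\lambda_1$.

For the converse, $\rho$ is $\lambda_1-\lambda_2$ times a unit. Hence $\tau/(u-x^2)$ is a unit times $t^i\big((\lambda_1^j-\lambda_2^j)/(\lambda_1-\lambda_2)\big)^2$, which has absolute value less than $1$.
\end{proof}

\subsection{Gluing}

At each end of each $C_v$ we now have coordinates $(\rho,\tilde\eta)$, in which the curve has the form
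\begin{equation}\label{eq-germ}
\tilde\eta=\lambda^w,\qquad\rho=\Phi(\lambda).
\end{equation}
For an edge, $\tilde\eta$ is $\eta/t^i$ or $t^{i'}/\eta$. For a label, $(\rho,\tilde\eta)=(\xi,y/t^i)$ and $w=1$. For a tail, $\tilde\eta$ is the function \eqref{eq-eta} and $w=2j$.

The reduction of $\lambda$ is a $w$-th root of $\tilde\eta$ on the branch of $C_v$. If $w\geq2$, then $\rho$ is a coordinate on this branch. The choice of the root is then equivalent to the choice of the linear coefficient of $\Phi$, whose $w$-th power is a nonzero constant determined by the realization.

\begin{proposition}\label{prop-glue}
The curves with the given limit are in $\Gal(\kb/F_0)$-equivariant bijection with the product of the following sets.
\begin{itemize}
\item For a marked edge of weight $w\geq2$, the pairs $(\alpha_1,\alpha_2)$ with $\alpha_1^w=c_1$ and $\alpha_2^w=c_2$.
\item For an unmarked edge of weight $w\geq2$, the values $z=\alpha_1\alpha_2$ with $z^w=c$.
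\item For a tail of size $j-1>0$, the values $z=\alpha^2$ with $z^j=c$.
\end{itemize}
The constants are nonzero and lie in the field of definition of the edge or tail over $F_0$.
\end{proposition}

\begin{proof}
The listed sets are the choices of roots at all ends, modulo the ambiguity in $\lambda_1$. We must show that every choice of roots comes from exactly one curve with parametrizations \eqref{eq-edge}--\eqref{eq-tail}. Equivariance is then clear.

Put $\pi=t^{1/M}$ for any sufficiently divisible $M$, and work over $R_p=\kb[\pi]/\pi^p$. The unknowns are flat lifts of the affine curves $C_v^\circ$ in the smooth locus of $\cX$, and the coefficients in \eqref{eq-edge}--\eqref{eq-tail}. At each end, the lift of $C_v^\circ$ has a unique expression \eqref{eq-germ} with $\Phi\in R_p((\lambda))$ and with $\lambda$ lifting the chosen root. The equations say that $\Phi$ agrees with the local formula at each end, and that the $n$ incidence conditions hold. For $p=1$ the realization gives the unique solution.

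Given a solution over $R_p$, extend all unknowns to $R_{p+1}$. This is possible because the $C_v^\circ$ are smooth and affine. The error lies in $\bigoplus_{\text{ends}}\kb((\lambda))\oplus\kb^n$. A change of the extension changes the error by a linear map $\Lambda$, which does not depend on $p$. We claim that $\Lambda$ is bijective.

Since $\ell>0$, a change of $f_2$ has no effect at the first end of an edge, and vice versa. At a mark on the edge only the change of $\rho_0$ has an effect. So the formula for an edge contributes all pairs in $\kb[[\lambda_1]]\oplus\kb[[\lambda_2]]$ with equal constant terms. In the same way, a label or a tail contributes $\lambda\kb[[\lambda]]$.

Extend the normal bundle of $C_v^\circ$ to a line bundle $N_v$ on $C_v$ by allowing variations of $\Phi$ in $\kb[[\lambda]]$ at edges, and in $\lambda\kb[[\lambda]]$ at labels and tails. At a tail, $d\log\tilde\eta/dx$ has a simple pole, so the condition says that the variation of $\log y$ at fixed $x$ is regular. Thus $N_v$ describes the deformations of $C_v$ which preserve all contact orders and fix the special ends. Its degree is $\delta_v-2$ plus the number of edges at $v$. Hence $H^1(N_v)=0$, and $H^0(N_v)$ is the space of variations of the positions of these edges and, for a floor, of its scalar.

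It follows that $\Lambda$ has the same kernel and cokernel as the map
\[\bigoplus_vH^0(N_v)\longrightarrow\kb^{\text{edges}}\oplus\kb^n,\]
which compares the positions at the two ends of each edge and evaluates the incidence conditions. Both sides have dimension $2\,\#\text{edges}+\#\text{floors}$. The kernel is that of the differential of $\ev_\cD$, so it is zero. This proves the claim.

We obtain a unique compatible system of solutions. By formal patching it defines a formal genus $0$ curve, with a node $\lambda_1\lambda_2=t^\ell$ for each edge. After blowing up the points which carry the local formulas, it maps to $\cX$. By Grothendieck's existence theorem the curve and the map are algebraic. The generic fibre is smooth and passes through the points. Its class is $D$ by the last paragraph of the proof of Proposition~\ref{prop-limit}.
\end{proof}

\subsection{Double points}

We use the following consequence of the Newton polygon. Let $b_1,b_2$ be units. An equation
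\begin{equation}\label{eq-newton}
b_1\lambda_1+b_2\lambda_2+(\text{higher powers of $\lambda_1$ and of $\lambda_2$})=0
\end{equation}
with integral coefficients has exactly two solutions on the annulus $\lambda_1\lambda_2=t^\ell$. They are simple, and $\lambda_1^2\approx-b_2t^\ell/b_1$.

\begin{lemma}\label{lem-nodes}
The double points with both branches on the annulus of an edge contribute $\gw1$ to $\Wel(\varphi)$ if $w$ is odd, and $\gw{-\alpha_1\alpha_2}$ if $w$ is even. Those with both branches on the disc of a tail contribute $\gw{jz^{j-1}}$. For twins these contributions are understood over the field of definition of one of them.
\end{lemma}

\begin{proof}
On an edge, two points have the same $\eta$ if their coordinates are $\lambda_1$ and $\zeta\lambda_1$ with $\zeta^w=1$. For $\zeta\neq1$, equality of $\rho$ is an equation \eqref{eq-newton}, with $\lambda_1^2\approx\alpha_2t^\ell/(\alpha_1\zeta)$. For each set $\{\zeta,\zeta^{-1}\}$ with $\zeta\neq\pm1$ there are two double points. Order both by the same choice of $\zeta$. A Galois automorphism then reverses both or neither. For $\zeta=-1$ there is one double point, with branches at $\alpha_1\lambda_1\approx\pm\sqrt{-\alpha_1\alpha_2}\,t^{\ell/2}$. The leading term of $\alpha_1\lambda_1$ does not depend on the choice of $\lambda_1$, so this proves the first claim.

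On a tail, the two points with $u=0$ have $x\approx\pm2\alpha t^{\ell/2}/j$, so their images differ. Any other double point lifts to a pair of points of the annulus with equal $\rho$ and $\eta$. These are $\lambda_1$ and $\zeta\lambda_1$, with $\zeta^{2j}=1$ and $\lambda_1^2\approx-t^\ell/\zeta$. For $\zeta=-1$ the solutions are the two branch points, which we have excluded. What remains on the disc is one double point for each set $\{\zeta,\zeta^{-1}\}$ with $\zeta\neq\pm1$. Its branches lie at
\[\alpha(\lambda_1+\lambda_2)\approx\pm\sqrt{z(1-\zeta)(1-\zeta^{-1})}\;t^{\ell/2}.\]
The product of the radicands is $z^{j-1}\prod_{\zeta\neq\pm1}(1-\zeta)=jz^{j-1}$.
\end{proof}

Together with Lemma~\ref{lem-traces}(1), this gives the following.

\begin{corollary}\label{cor-local}
With these weights, the set of a marked edge in Proposition~\ref{prop-glue} gives the form $[w^2]$, and the set of a tail of size $m$ gives $[m+1]$. The set of an unmarked edge gives $\gw w+\frac{w-1}2h$ for odd $w$ and $\frac w2h$ for even $w$. \qed
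\end{corollary}

\section{Twin vertices}

For a vertex $v$, let $U_v$ be the set of points of the source of $\varphi$ which specialize to $C_v^\circ$, together with the discs of the labels and tails of $v$. The sets $U_v$ and the annuli of the edges partition the source. We call them the \emph{pieces}.

\begin{lemma}\label{lem-twins}
Let $v$ and $v'$ be exchanged by a Galois automorphism which fixes $\varphi$. The number of double points with one branch in $U_v$ and the other in $U_{v'}$ is congruent to $\nu$ modulo $2$.
\end{lemma}

\begin{proof}
The discs lie strictly below the level of $v$ and $v'$. So such double points come from $C_v^\circ\cap C_{v'}^\circ$ or from pairs of discs.

Two roofs meet once, and the point lies on $H$ exactly if they share a label. Two twin floors have intersection number $\epsilon^2+2\,\mathrm{in}(v)$. Since their leading coefficients differ, the double curves absorb $|I_v\cap I_{v'}|+2m_v^0+2m_v^\infty$ of it. Two twin bases have intersection number $2g_v-|I_v\cap I_{v'}|$ and no common end. In each case $C_v^\circ\cdot C_{v'}^\circ\equiv\nu$. It remains to show that the discs meet in an even number of points. Discs over different fibres of $u$ are disjoint.

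Two discs with the same label are disjoint too. In \eqref{eq-label} the linear coefficients of their series have different reductions, so their values of $z$ differ for every $\lambda$.

Consider the intersections of a disc of $v$ labelled in $\Theta$ with a disc of $v'$ labelled in $-\Theta$. The given automorphism maps them bijectively to the intersections with the roles of $v$ and $v'$ exchanged. Together their number is even.

Finally, consider two tails over the same tangent fibre, with coefficients $\alpha$ and $\alpha'$. We have $\alpha^{2j}\neq\alpha'^{2j}$, so the tails do not meet at $u=0$. For each $\zeta$ with $\zeta^{2j}=1$, equality of $\rho$ at $\lambda_1$ on the first annulus and at $\zeta\lambda_1$ on the second is an equation \eqref{eq-newton}. This gives $4j$ solutions. Four of them are pairs of branch points. The deck transformation permutes the others freely, which leaves $2j-2$ intersection points.
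\end{proof}

\section{The correspondence theorem}

\begin{proof}[Proof of Theorem~\ref{thm-corr}]
By Proposition~\ref{prop-limit}, every curve has a diagram and a realization. Fix a realization of $\cD$ with field of definition $F_0$, and a curve $\varphi$ with this limit. The stabilizer of $\varphi$ permutes the pieces. Choose a total order on the set of orbits of pieces. It gives an invariant order on every double point whose branches lie in different orbits, so these do not contribute to $\Wel(\varphi)$.

The annuli of twin edges have disjoint images, since their positions are neither equal nor opposite. For twin vertices, order the double points between $U_v$ and $U_{v'}$ by putting $U_v$ first. By Lemma~\ref{lem-twins} they contribute $\gw d^\nu$. This is also correct if the stabilizer of $\varphi$ does not exchange $v$ and $v'$, because $d$ is then a square in $\kappa(\varphi)$.

Inside one $U_v$, the part over $C_v^\circ$ and the disc of each label are embedded. A double point between the discs with labels $\theta$ and $-\theta$ is ordered invariantly by the sign of the label. All remaining double points lie on one edge or one tail, and are described by Lemma~\ref{lem-nodes}.

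Thus $\Wel(\varphi)$ is $\prod\gw d^\nu$ times the product of the weights attached to the factors of Proposition~\ref{prop-glue}. We sum over all curves with the given limit. Each fixed edge or tail gives the form in Corollary~\ref{cor-local}. Each pair of twins gives the norm of that form, which is computed in Lemma~\ref{lem-traces}(3). If $d$ is a square in $F_0$, the pair gives $[m]^2=[m,d]$ as well. So the sum is the image in $\GW(F_0)$ of one element $Q\in\GW(k(\cD))$, which does not depend on the realization. It is the product in Definition~\ref{def-mult}, with the factors of the unmarked edges replaced by those of Corollary~\ref{cor-local}.

Summing over the realizations multiplies $Q$ by the trace form of the tower in Lemma~\ref{lem-tower}. If some unmarked edge has even weight, the result and $\mult(\cD)$ are hyperbolic of the same rank. Otherwise we apply Lemma~\ref{lem-traces}(2) to one step at a time, and each unmarked edge gives $[w,d_i]$. In both cases we obtain $\mult(\cD)$. Taking the trace to $k$ finishes the proof.
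\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
In characteristic $0$, the vertically stretched configuration is regular. Its count is the image of $\NA_{S,D}(\sigma)$ by Proposition~\ref{prop-invariance}. Now sum Theorem~\ref{thm-corr} over the orbits of diagrams.

Let $k$ be perfect of characteristic greater than $3$. Lift $Z$ and $\sigma$ to the Witt vectors of $k$. Under the hypotheses of \cite{KLSW1}, all stable maps through the generic point of $\Res_{\sigma/k}S$ are nodal immersions, and their count is the image of $\NA_{S,D}(\sigma)$, see \cite{KLSW1,KLSW2}. The evaluation map is \'etale at these maps. By Lemma~\ref{lem-special}, their count is the reduction of the generic count in characteristic $0$. The latter is the floor diagram count for the lifted data, and this reduces to the floor diagram count over $k$. The function field of $\Res_{\sigma/k}S$ is purely transcendental over $k$, so the equality descends to $\GW(k)$.
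\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rational}]
A minimal model of $S$ is $\PP^2$, a quadric, or a del Pezzo surface of degree $6$ or $5$, see \cite{Isk}. Blow up a general rational point. The quadric becomes a blow-up of $\PP^2$, and the surface of degree $6$ becomes one of degree $5$. The surface of degree $5$ becomes one of degree $4$ with a rational line, and contracting the five lines which meet this line gives $\PP^2$. So after blowing up at most two general rational points, $S$ becomes a surface as in Setting~\ref{setting}.
\end{proof}

\section{Computational results}

We give two computations on del Pezzo surfaces of degree one, with $\epsilon=2$.

\subsection{The class $-2K_S$}
Here $n=1$, and $Z$ may have any \'etale algebra $A$ of rank $8$. Let $A^{(2)}$ be the algebra of two-element subsets of $\Theta$. There are three kinds of diagrams.
\begin{itemize}
\item One floor with labels $T\cup-T$, where $T\subset\Theta$ and $|T|+m^0+m^\infty=2$. The cases $|T|=2,1,0$ give $\Tr_{A^{(2)}/k}\gw1$, $16h$ and $2[3]+[2]^2$.
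\item Two roofs with labels $\theta$ and $-\theta$, joined by a bent edge of weight one. The mark can lie on either strand, which gives $2\Tr_{A/k}\gw1$.
\item Two roofs joined by a bent edge of weight two, which gives $2h$.
\end{itemize}
By Theorem~\ref{thm-corr}, the count of a vertically stretched configuration is
\[22h+2\gw1+2\Tr_{A/k}\gw1+\Tr_{A^{(2)}/k}\gw1 .\]
Its rank is $90$, the known number of rational sextics with eight given double points through one further point \cite{GP}.

\subsection{The class $-3K_S$}
Here $n=2$. Let $Z$ consist of rational points, let $\sigma=k(\sqrt d)$, and put $\beta=\gw2+\gw{2d}$. A diagram without bases has $\chi=3$, and the labels $\theta$ and $-\theta$ occur equally often. A diagram with bases has $\chi=4$, and the labels of its two bases partition $-\Theta$ into sets of even size.

Put $T(z)=\big(\sum_{m\geq0}[m+1]z^m\big)^2$. The choices of labels and tails on a floor with $|I_v|+2m^0+2m^\infty=2p$ and $I_v=-I_v$ are counted by the coefficient $a_p$ of $z^p$ in $(1+z)^8T(z)$. With one prescribed extra label, they are counted by the coefficient $b_p$ of $z^p$ in $(1+z)^7T(z)$. The contributions are listed in Table~\ref{tab}. Their sum is
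\[\NA_{S,-3K_S}\big(k(\sqrt d)\big)=992h+208\beta+480\gw1 .\]

\begin{table}[ht]
\begin{tabular}{l|l|r}
diagram & contribution & rank\\\hline
roof and floor, straight edge of weight 1 & $16b_2=368\gw1+288h$ & 944\\
roof and floor, straight edge of weight 2 & $a_3[4]=536h$ & 1072\\
roof and floor, bent edge of weight 1 & $16b_1(\gw1+\beta)=112(\gw1+\beta)+96h$ & 528\\
roof and floor, bent edge of weight 2 & $a_1[4](\gw1+\beta)=72h$ & 144\\
three roofs, two bent edges & $32\beta$ & 64\\
one roof, two bases & $64\beta$ & 128
\end{tabular}
\medskip
\caption{Floor diagrams of class $-3K_S$ through a quadratic point.}
\label{tab}
\end{table}

\begin{thebibliography}{KLSW2}

\bibitem[AB]{AB} D.~Abramovich and A.~Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$}, Contemp. Math. 276 (2001), 83--88.

\bibitem[Bru]{Bru} E.~Brugall\'e, \emph{Floor diagrams relative to a conic, and GW-W invariants of Del Pezzo surfaces}, Adv. Math. 279 (2015), 438--500.

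\bibitem[BM]{BM} E.~Brugall\'e and G.~Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of the G\"okova Geometry-Topology Conference 2008.

\bibitem[BRW]{BRW} E.~Brugall\'e, J.~Rau and K.~Wickelgren, \emph{Welschinger--Witt invariants}, arXiv:2509.04172.

\bibitem[BW]{BW} E.~Brugall\'e and K.~Wickelgren, \emph{A quadratic Abramovich--Bertram formula}, arXiv:2506.17854.

\bibitem[CH]{CH} L.~Caporaso and J.~Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998), 345--392.

\bibitem[GMS]{GMS} S.~Garibaldi, A.~Merkurjev and J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, University Lecture Series 28, AMS, 2003.

\bibitem[GP]{GP} L.~G\"ottsche and R.~Pandharipande, \emph{The quantum cohomology of blow-ups of $\PP^2$ and enumerative geometry}, J. Differential Geom. 48 (1998), 61--90.

\bibitem[HS]{HS} A.~Horev and J.~Solomon, \emph{The open Gromov--Witten--Welschinger theory of blowups of the projective plane}, arXiv preprint, 2012.

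\bibitem[Isk]{Isk} V.~A.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996), 585--652.

\bibitem[IKS1]{IKS1} I.~Itenberg, V.~Kharlamov and E.~Shustin, \emph{Welschinger invariants of real del Pezzo surfaces of degree $\geq2$}, arXiv:1312.2921.

\bibitem[IKS2]{IKS2} I.~Itenberg, V.~Kharlamov and E.~Shustin, \emph{Welschinger invariants revisited}, arXiv:1409.3966.

\bibitem[JMPR]{JMPR} A.~Jaramillo Puentes, H.~Markwig, S.~Pauli and F.~R\"ohrle, \emph{Quadratically enriched plane curve counting via tropical geometry}, arXiv preprint, February 2025.

\bibitem[JP]{JP} A.~Jaramillo Puentes and S.~Pauli, \emph{A quadratically enriched correspondence theorem}, arXiv preprint, 2023.

\bibitem[KLSW1]{KLSW1} J.~L.~Kass, M.~Levine, J.~P.~Solomon and K.~Wickelgren, \emph{A quadratically enriched count of rational curves}, arXiv:2307.01936.

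\bibitem[KLSW2]{KLSW2} J.~L.~Kass, M.~Levine, J.~P.~Solomon and K.~Wickelgren, \emph{A relative orientation for the moduli space of stable maps to a del Pezzo surface}, arXiv:2307.01941.

\bibitem[Kat]{Kato} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem[Lam]{Lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics 67, AMS, 2005.

\bibitem[Lev]{Lev} M.~Levine, \emph{Toward an algebraic theory of Welschinger invariants}, arXiv:1808.02238.

\bibitem[Li]{Li} J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001), 509--578.

\bibitem[Mik]{Mik} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. 18 (2005), 313--377.

\bibitem[Par]{Par} B.~Parker, \emph{Tropical enumeration of curves in blowups of the projective plane}, arXiv:1411.5722.

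\bibitem[SS]{SS} M.~Shoval and E.~Shustin, \emph{On Gromov--Witten invariants of del Pezzo surfaces}, Internat. J. Math. 24 (2013).

\bibitem[Shu]{Shu} E.~Shustin, \emph{A tropical calculation of the Welschinger invariants of real toric Del Pezzo surfaces}, J. Algebraic Geom. 15 (2006), 285--322.

\bibitem[Vak]{Vak} R.~Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. 102 (2000), 53--84.

\bibitem[Wel]{Wel} J.-Y.~Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005), 195--234.

\end{thebibliography}

\end{document}
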